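\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremnn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ep}{Ep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak m}
\newcommand{\ia}{\mathfrak a}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\tG}{\widetilde\Gamma}

\title{Overgroups of elementary block-diagonal subgroups in the symplectic group:
the exact range of the sandwich classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

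\begin{abstract}
We find all pairs $(R,\nu)$, where $R$ is a nonzero commutative ring and $\nu$ a unitary
equivalence relation, for which every overgroup $H$ of the elementary block-diagonal subgroup
$\Ep(\nu,R)$ in $\Sp(2n,R)$ satisfies
$\Ep(\sigma,\Gamma)\le H\le\N_{\Sp(2n,R)}(\Sp(\sigma,\Gamma))$ for a unique exact major form net
of ideals. In particular, no restriction on the self-conjugate blocks is needed if $R$ has no
residue field of two elements. Non-self-conjugate blocks must have size at least $3$ if $2$ is
invertible, and at least $5$ otherwise. We also describe the normalizer in the whole range.
\end{abstract}

\section{Introduction}

Let $R$ be a nonzero commutative ring and let $\Ep(\nu,R)$ be the elementary block-diagonal
subgroup of $\Sp(2n,R)$ given by a unitary equivalence relation $\nu$. We say that the
\emph{standard sandwich classification} holds for $(R,\nu)$ if for every subgroup $H$ with
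$\Ep(\nu,R)\le H\le\Sp(2n,R)$ there is exactly one exact form net of ideals
$(\sigma,\Gamma)\ge[\nu]_R$ such that
\begin{equation}\label{eq:sandwich}
\Ep(\sigma,\Gamma)\le H\le\N_{\Sp(2n,R)}(\Sp(\sigma,\Gamma)).
\end{equation}
The definitions are recalled in Sections \ref{sec:not} and \ref{sec:prel}. This paper gives a
necessary and sufficient condition on $(R,\nu)$ for this to happen.

We first recall what is known. Borevich and Vavilov \cite{BV} described by nets of ideals the
overgroups of elementary block-diagonal subgroups of the general linear group over a commutative
ring, for blocks of size at least $3$. Vavilov \cite{Vav} treated the general symplectic group
when $2\in R^*$ and all classes of $\nu$ have at least $3$ elements, that is,
$h(\nu)\ge(4,3)$. He proved that $H$ normalizes the subgroup generated by the elementary
transvections it contains. If $2$ is not invertible, nets must be replaced by form nets. These
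combine nets with Bak's form parameters \cite{Bak} and were studied over fields by Dybkova
\cite{Dyb}. Shchegolev \cite[Theorem 1]{Sh} proved the standard sandwich classification over
every commutative ring for $h(\nu)\ge(4,5)$; see \cite{ShU} for unitary groups.

All these results over rings exclude classes of the form $\{i,-i\}$, that is, blocks
$\Ep(2,R)$. Such a block need not be normal in $\SL(2,R)$ \cite{Sus}. So in its presence $H$ need
not normalize $\Ep(\sigma,\Gamma)$, and the localization technique of \cite{Sh} does not apply.
Subsystems with components of type $A_1$ were handled by Gvozdevsky \cite{Gv1,Gv2} in simply laced
Chevalley groups, a class which does not include the symplectic groups.

Call the pair $(R,\nu)$ \emph{admissible} if the following three conditions hold.
\begin{enumerate}[({A}1)]
\item Every non-self-conjugate class has at least $3$ elements.
\item If some non-self-conjugate class has $3$ or $4$ elements, then $2\in R^*$.
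\item If $R$ has residue field $\F_2$ and some class has the form $\{i,-i\}$, then all classes
are self-conjugate and at most two of them have this form.
\end{enumerate}

\begin{theoremnn}\label{th:main}
Let $R$ be a nonzero commutative ring and $\nu$ a unitary equivalence relation. The standard
sandwich classification holds for $(R,\nu)$ if and only if $(R,\nu)$ is admissible.
\end{theoremnn}

Thus the classification holds for $h(\nu)\ge(2,3)$ if $2\in R^*$, for $h(\nu)\ge(2,5)$ if $R$ has
no residue field $\F_2$, and for $h(\nu)\ge(4,5)$ over every ring. None of these bounds can be
lowered for the class of rings in question. For the subgroup $\Ep(2,R)^n$ generated by all long
elementary transvections, it holds exactly when $n\le2$ or $R$ has no residue field $\F_2$.
The new parts of Theorem \ref{th:main} are the sufficiency for all admissible pairs having a class
$\{i,-i\}$, and the necessity. The other admissible pairs are those of \cite{Vav} and \cite{Sh}.
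Our proof covers them too and does not use the results of those papers.

The second theorem describes the upper layer of the sandwich. It is the counterpart of
\cite[Theorem 2]{Sh} for all admissible pairs. Let $a^*$ denote the symplectic adjoint of a
matrix $a$, and put
\[
A=\{a\mid a_{ij}\in\sigma_{ij}\text{ for all }i,j\},\qquad
\Pi=\{a\in A\mid a+a^*=e,\ a_{i,-i}\in\Gamma_i\text{ for all }i\}.
\]

\begin{theoremnn}\label{th:norm}
Let $(R,\nu)$ be admissible and let $(\sigma,\Gamma)\ge[\nu]_R$ be an exact form net. For
$g\in\Sp(2n,R)$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $g$ normalizes $\Sp(\sigma,\Gamma)$;
\item both $g$ and $g^{-1}$ conjugate $\Ep(\sigma,\Gamma)$ into $\Sp(\sigma,\Gamma)$;
\item $gAg^{-1}=A$ and $g\Pi g^{-1}=\Pi$.
\end{enumerate}
\end{theoremnn}

In Section \ref{sec:net} we construct the form net associated with $H$ and prove Theorem
\ref{th:norm}. We also reduce the sufficiency in Theorem \ref{th:main} to one inclusion, Theorem
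\ref{th:key}. Section \ref{sec:extract} extracts transvections of $H$ from transvections in the
image of $H$ over a quotient ring. The inclusion is then proved over fields in Section
\ref{sec:field}, over finite local rings in Section \ref{sec:finite}, and in general in Section
\ref{sec:general}. Section \ref{sec:counter} proves the necessity.

The plan of passing from fields through nilpotent ideals to arbitrary rings, by lifting root
elements from quotients, is taken from \cite{Gv1}. Lemma \ref{lem:three} is inspired by the use of
pairs of orthogonal roots in that paper. Lemmas \ref{lem:zero} and \ref{lem:anti} adapt the way of
getting into a parabolic subgroup used in \cite{BV} and \cite[Section 7]{Sh}. The set $\Pi$ is in
the spirit of the form rings of \cite{Bak,Vor}.

\section{Notations}\label{sec:not}

All ground rings are commutative and unital. We say that $R$ \emph{has residue field} $\F_2$ if
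$R/\m\cong\F_2$ for some maximal ideal $\m$. This fails exactly when the elements $\xi^2-\xi$
generate the unit ideal. We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\cdot x^{-1}$. For subgroups
$E\le H$ we denote by $E^H$ the normal closure of $E$ in $H$.

Rows and columns are indexed by $I=\{1,\dots,n,-n,\dots,-1\}$, and $\eps_i=\pm1$ is the sign of
$i$. The identity matrix is $e$, the matrix units are $e_{ij}$, and $a'_{ij}$ is an entry of
$a^{-1}$. The standard basis of $V=R^{2n}$ is $(e_i)_{i\in I}$. For $C\subseteq I$ let $V_C$ be the
span of the $e_i$ with $i\in C$, and let $v_C$ be the component of $v\in V$ in $V_C$.

An equivalence relation $\nu$ on $I$, written $\sim$, is \emph{unitary} if $i\sim j$ implies
$-i\sim-j$. A class $C$ is \emph{self-conjugate} if $C=-C$. The pair $h(\nu)$ consists of the least
size of a self-conjugate class and the least size of a non-self-conjugate class, where
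$\min\emptyset=\infty$. Pairs are compared coordinatewise. We call a class \emph{small} if it has
the form $\{i,-i\}$ and \emph{large} if it has at least $3$ elements. Under (A1) every class is
small or large. Admissibility is inherited by the quotient rings of $R$.

\section{Preliminaries}\label{sec:prel}

\paragraph{Symplectic group.}
Put
\[
\la x,y\ra=\sum_{i\in I}\eps_ix_iy_{-i},\qquad q(x)=\sum_{i>0}x_ix_{-i}.
\]
The adjoint of a matrix $a$ is given by $(a^*)_{ij}=\eps_i\eps_ja_{-j,-i}$, and $\Sp(2n,R)$ is
defined by $g^*=g^{-1}$. The \emph{short} and \emph{long elementary transvections} are
\[
T_{ij}(\xi)=e+\xi e_{ij}-\eps_i\eps_j\xi e_{-j,-i}\quad(i\ne\pm j),\qquad
T_{i,-i}(\xi)=e+\xi e_{i,-i}.
\]
Let $u\otimes v$ be the operator $x\mapsto u\la v,x\ra$, and put $u\cdot v=u\otimes v+v\otimes u$.
For $u\perp v$ we use the Eichler--Siegel--Dickson transformations
\[
T(u,v,\alpha)=e+u\cdot v+\alpha\,u\otimes u,\qquad T(u,v)=T(u,v,0),\qquad
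\tau_u(\alpha)=T(u,0,\alpha).
\]
They are symplectic. We have $T(e_i,\xi e_{-j})=T_{ij}(-\eps_j\xi)$ for $i\ne\pm j$, and
$\tau_{e_i}(\alpha)=T_{i,-i}(\eps_i\alpha)$. The following relations, in which $v,w\perp u$ and
$g\in\Sp(2n,R)$, are immediate from the definition.
\begin{enumerate}[(E1)]
\item ${}^gT(u,v,\alpha)=T(gu,gv,\alpha)$.
\item $T(u,v,\alpha)T(u,w,\beta)=T(u,v+w,\alpha+\beta+\la v,w\ra)$.
\item $[g,T(u,v,\alpha)]=T(u,gv-v,\la v,gv\ra)$ if $gu=u$.
\item $\tau_{v+\xi u}(\alpha)=\tau_v(\alpha)T(u,\alpha\xi v,\alpha\xi^2)$.
\item $(e+y)(e+y')=e+y+y'$ if $y$ and $y'$ are tensors formed from vectors of one totally isotropic
submodule.
\end{enumerate}
In particular, for $v\perp e_h$,
\begin{equation}\label{eq:heis}
T(e_h,v,\alpha)=\tau_{e_h}\bigl(\alpha+2v_h-q(v)\bigr)
\prod_{j>0,\ j\ne\pm h}T(e_h,v_je_j)\,T(e_h,v_{-j}e_{-j}).
\end{equation}

\paragraph{Block-diagonal subgroups.}
For a class $C$ let $E_C=E_{-C}$ be the group generated by all $T_{ij}(\xi)$ with distinct
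$i,j\in C$ and $\xi\in R$. It fixes $e_l$ for $l\notin\pm C$. The group $\Ep(\nu,R)$ is generated by
all the $E_C$. Over a local ring, $E_C$ is isomorphic by restriction to $\Sp(V_C)$ if $C=-C$ and to
$\SL(V_C)$ otherwise.

\begin{lemma}\label{lem:units}
Assume \textup{(A1)}. For $i\in C$ and $\xi\in R$, the matrix $\xi e_{ii}$ is a product of matrices
$z-e$ with $z\in E_C$.
\end{lemma}
\begin{proof}
If $C=-C$, write $\xi e_{ii}=(\xi e_{i,-i})e_{-i,i}$. Otherwise
$(T_{ik}(\xi)-e)(T_{kj}(1)-e)=\xi e_{ij}$ for distinct $i,j,k\in C$, and
$\xi e_{ii}=(\xi e_{ij})e_{ji}$.
\end{proof}

\paragraph{Form nets of ideals and the corresponding groups.}
A \emph{form net} $(\sigma,\Gamma)$ consists of ideals $\sigma_{ij}$ and additive subgroups
$\Gamma_i$ of $R$ such that, for all $i,j,k\in I$ and $\xi\in\sigma_{ij}$,
\[
\sigma_{ii}=R,\quad\sigma_{ij}=\sigma_{-j,-i},\quad\sigma_{ij}\sigma_{jk}\le\sigma_{ik},\quad
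2\sigma_{i,-i}\le\Gamma_i\le\sigma_{i,-i},\quad\xi^2\Gamma_j\le\Gamma_i.
\]
It is \emph{exact} if
\begin{equation}\label{eq:exact}
\sigma_{i,-i}=\sum_{j\ne\pm i}\sigma_{ij}\sigma_{j,-i}+R\,\Gamma_i\qquad\text{for all }i.
\end{equation}
Form nets are ordered by inclusion. The exact form net $[\nu]_R$ has $\sigma_{ij}=R$ for $i\sim j$,
$\Gamma_i=R$ for $i\sim-i$, and zeros elsewhere. If $(\sigma,\Gamma)\ge[\nu]_R$, the net is called
\emph{major}, and then $\sigma_{ij}$ and $\Gamma_i$ depend only on the classes of $i$ and $j$. We put
$M_j=\bigoplus_i\sigma_{ij}e_i\le V$. For a major net we also write $M_C$ for $M_j$ with $j\in C$.

The group $\Ep(\sigma,\Gamma)$ is generated by the $T_{ij}(\xi)$ with $i\ne\pm j$,
$\xi\in\sigma_{ij}$, and the $T_{i,-i}(\alpha)$ with $\alpha\in\Gamma_i$. The set $A$ from the
introduction is a ring stable under $*$, and
\[
\Sp(\sigma,\Gamma)=\{g\in\Sp(2n,R)\cap A\mid S_{i,-i}(g)\in\Gamma_i\text{ for all }i\},\qquad
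S_{i,-i}(g)=\sum_{j>0}g_{ij}g'_{j,-i}.
\]
Put $\pi=\sum_{j>0}e_{jj}$ and
$\Lambda=\{y\in A\mid y^*=-y,\ y_{i,-i}\in\Gamma_i\text{ for all }i\}$. Then $\Pi=\pi+\Lambda$.

\begin{lemma}\label{lem:group}
For $a,y\in A$ with $y^*=-y$ we have
\begin{equation}\label{eq:aya}
(aya^*)_{i,-i}\equiv\sum_ka_{ik}^2y_{k,-k}\pmod{2\sigma_{i,-i}},
\end{equation}
so $a\Lambda a^*\subseteq\Lambda$. The set $\Sp(\sigma,\Gamma)$ is the stabilizer of $\Pi$ in the
group $\Sp(2n,R)\cap A$. An element $g$ of the latter group lies in $\Sp(\sigma,\Gamma)$ if and only
if $q(ge_j)\in\Gamma_{-j}$ for all $j$.
\end{lemma}
\begin{proof}
In $(aya^*)_{i,-i}=-\sum_{k,l}\eps_i\eps_la_{ik}y_{kl}a_{i,-l}$ all terms lie in $\sigma_{i,-i}$, and
the terms with indices $(k,l)$ and $(-l,-k)$ are equal. This gives \eqref{eq:aya}. Hence
$\Sp(2n,R)\cap A$ normalizes $\Lambda$, and the second claim follows from
$({}^g\pi)_{i,-i}=S_{i,-i}(g)$. So $\Sp(\sigma,\Gamma)$ is a group, and the last claim follows from
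$S_{i,-i}(g^{-1})=\eps_iq(ge_{-i})$.
\end{proof}

In particular, the elementary transvections lying in $\Sp(\sigma,\Gamma)$ are exactly the listed
generators of $\Ep(\sigma,\Gamma)$.

\section{The form net of a subgroup and the description of the normalizer}\label{sec:net}

In Sections \ref{sec:net}--\ref{sec:general} the pair $(R,\nu)$ is admissible, $E=\Ep(\nu,R)$, and
$E\le H\le\Sp(2n,R)$.

\paragraph{The form net associated with a subgroup.}
The next two lemmas do not use (A2).

\begin{lemma}\label{lem:heis}
Suppose $T(e_h,v,\alpha)\in H$. Then $T(e_h,\xi v_je_j)\in H$ for all $j\ne\pm h$ and $\xi\in R$, and
$\tau_{e_h}(\alpha+2v_h-q(v))\in H$.
\end{lemma}
\begin{proof}
By \eqref{eq:heis} it suffices to prove the first claim, and we may assume $v_h=0$. Let $C$ be the
class of $h$. Let $P$ be the set of all $w\in V$ with $w_{\pm h}=0$ such that $T(e_h,w,\beta)\in H$
for some $\beta$. It is an additive group, stable under the elements of $H$ that fix $e_{\pm h}$.

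We first show that $\xi v_je_j\in P$. For $j\in-C$ we even have $T(e_h,\xi v_je_j)\in E$. For
$j\notin\pm C$ use Lemma \ref{lem:units}. Let $j\in C\ne-C$. By the two previous cases $v_C\in P$.
Choose $j'\in C\setminus\{h,j\}$. Then $\xi v_je_j=(T_{jj'}(\xi)-e)(T_{j'j}(1)-e)v_C\in P$.

It remains to show that $\zeta e_j\in P$ implies $T(e_h,\zeta e_j)\in H$. This is clear if $C=-C$,
since then $\tau_{e_h}(R)\le H$. It is also clear if $j\in-C$. Assume neither holds.

If the class of $j$ is large, choose $j'\sim j$ with $j'\ne\pm j,\pm h$. Then $\zeta e_{j'}\in P$, and
by (E3) the commutator of $T_{jj'}(1)$ with $T(e_h,\zeta e_{j'},\beta)$ is $T(e_h,\zeta e_j)$.

If the class of $j$ is small, then $R$ has no residue field $\F_2$ by (A3). We have
$s\zeta e_{-j}\in P$ for all $s\in R$. Commuting with $T_{j,-j}(r)$ gives
\[
T(e_h,rs\zeta e_j,-\eps_jrs^2\zeta^2)\in H\qquad\text{for all }r,s\in R.
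\]
Comparing the pairs $(r,s)$ and $(rs,1)$ yields $\tau_{e_h}(r(s^2-s)\zeta^2)\in H$. Hence
$\tau_{e_h}(\zeta^2)\in H$, and the pair $(1,1)$ gives $T(e_h,\zeta e_j)\in H$.
\end{proof}

For $i\ne\pm j$ put
\[
\sigma_{ij}=\{\xi\in R\mid T_{ij}(\xi)\in H\},\qquad
\Gamma_i=\{\alpha\in R\mid T_{i,-i}(\alpha)\in H\},\qquad\sigma_{ii}=R,
\]
and define $\sigma_{i,-i}$ by \eqref{eq:exact}. We call $(\sigma,\Gamma)$ the form net
\emph{associated with} $H$.

\begin{lemma}\label{lem:net}
The pair $(\sigma,\Gamma)$ is an exact major form net. It is the largest exact form net whose
elementary subgroup lies in $H$.
\end{lemma}
\begin{proof}
The $\sigma_{ij}$ are ideals by Lemma \ref{lem:heis}, and clearly $\sigma_{ij}=\sigma_{-j,-i}$. Let
$i\ne j$, $i,j\ne\pm h$, $T_{ij}(\zeta)\in H$ and $\xi\in\sigma_{j,-h}$. Conjugating $T(e_h,\xi e_j)$
by $T_{ij}(\zeta)$ gives $T(e_h,\xi e_j+\zeta\xi e_i)\in H$. By Lemma \ref{lem:heis},
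$\zeta\xi\in\sigma_{i,-h}$, and if $j=-i$ also $\zeta\xi^2\in\Gamma_h$. Together with (E3) this gives,
whenever the indices involved have distinct absolute values,
\begin{equation}\label{eq:netrel}
\sigma_{ij}\sigma_{jk}\le\sigma_{ik},\qquad\Gamma_i\sigma_{-i,k}\le\sigma_{ik},\qquad
\xi^2\Gamma_j\le\Gamma_i\ \ (\xi\in\sigma_{ij}),\qquad2\sigma_{ij}\sigma_{j,-i}\le\Gamma_i.
\end{equation}
The inclusion $\sigma_{ij}\sigma_{jk}\le\sigma_{ik}$ is trivial if two indices coincide, and it holds by
definition if $k=-i$. By symmetry the only other case is $j=-i$, $k\ne\pm i$. Here we need
$\sigma_{il}\sigma_{l,-i}\sigma_{-i,k}\le\sigma_{ik}$ for $l\ne\pm i$. If $l=\pm k$, one of the factors
is $\sigma_{ik}$. Otherwise apply \eqref{eq:netrel} twice.

The axioms for $\Gamma_i$ are trivial if $i\sim-i$. Otherwise choose $i'\sim i$, $i'\ne i$. Then
$\Gamma_{\pm i'}=\Gamma_{\pm i}$, $\sigma_{ii'}=R$ and $\sigma_{i,-i}=\sigma_{i,-i'}=\sigma_{i',-i}$. So
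the axioms not listed in \eqref{eq:netrel} follow from those with $j=\pm i'$. The remaining
assertions are clear.
\end{proof}

Thus, for $v\perp e_h$,
\begin{equation}\label{eq:crit}
T(e_h,v,\alpha)\in H\iff v_j\in\sigma_{j,-h}\text{ for all }j\ne\pm h,\text{ and }
\alpha+2v_h-q(v)\in\Gamma_h.
\end{equation}

\begin{lemma}\label{lem:closure}
We have $\Ep(\sigma,\Gamma)\le E^H$.
\end{lemma}
\begin{proof}
Let $(\sigma',\Gamma')$ be the form net associated with $E^H$. Let $T(e_h,\xi e_j)\in H$ with $j\ne\pm h$
and $j\not\sim-h$. Choose $j'\sim j$ with $j'\ne j,\pm h$. The commutator of $T_{j'j}(1)$ with this
element has the form $T(e_h,\xi e_{j'},\beta)$ and lies in $E^H$. So
$\xi\in\sigma'_{j',-h}=\sigma'_{j,-h}$.

Let $\alpha\in\Gamma_j$ with $j\not\sim-j$, and choose $h\sim j$, $h\ne j$. The conjugate
$T(e_h,e_{-j}+\alpha e_j)$ of $T(e_h,e_{-j})$ by $T_{j,-j}(\alpha)$ lies in $E^H$. So
$\alpha\in\Gamma'_h=\Gamma'_j$.
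\end{proof}

\paragraph{Description of the normalizer.}

\begin{proof}[Proof of Theorem \ref{th:norm}]
Clearly (a) implies (b), and (c) implies (a) by Lemma \ref{lem:group}. Assume (b). By Lemma
\ref{lem:units} and exactness, $\Ep(\sigma,\Gamma)$ generates $A$ as an $R$-algebra. Hence
${}^gA=A$. If all classes are self-conjugate, then $\Pi=\{a\in A\mid a+a^*=e\}$ and we are done.
Otherwise, by (A3), there is no small class or $R$ has no residue field $\F_2$. By the symmetry
between $g$ and $g^{-1}$ it suffices to prove $\Pi\subseteq{}^g\Pi$.

The additive group $\Lambda'={}^g\Lambda$ contains $a-a^*$ and is stable under $y\mapsto aya^*$ for
every $a\in A$. Put $\Gamma'_i=\{\alpha\mid\alpha e_{i,-i}\in\Lambda'\}$. Then $(\sigma,\Gamma')$ is a
form net. Any $y\in A$ with $y^*=-y$ has the form $\sum_iy_{i,-i}e_{i,-i}+(a-a^*)$ with $a\in A$, and
$e_{ii}ye_{ii}^*=y_{i,-i}e_{i,-i}$. So such a $y$ lies in $\Lambda'$ if and only if
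$y_{i,-i}\in\Gamma'_i$ for all $i$.

Take $y={}^g\pi-\pi$. Every $z\in\Ep(\sigma,\Gamma)$ stabilizes ${}^g\Pi=\pi+y+\Lambda'$. By
\eqref{eq:aya},
\[
S_{i,-i}(z)+\sum_kz_{ik}^2y_{k,-k}-y_{i,-i}\in\Gamma'_i.
\]
If the class of $j$ is large, take $z=T_{ij}(1)$ with $i\sim j$, $i\ne\pm j$. This gives
$y_{j,-j}\in\Gamma'_i=\Gamma'_j$. Taking $z=T_{i,-i}(\alpha)$ gives
\begin{equation}\label{eq:alpha}
\alpha+\alpha^2y_{-i,i}\in\Gamma'_i\qquad\text{for all }\alpha\in\Gamma_i.
\end{equation}
For $i$ in a large class, $\alpha^2y_{-i,i}\in\alpha^2\Gamma'_{-i}\le\Gamma'_i$, so $\Gamma_i\le\Gamma'_i$.

For $i$ in a small class, $\Gamma_i=R$ and $2R\le\Gamma'_i$. Replace $\alpha$ by $\alpha\beta^2$ in
\eqref{eq:alpha} and subtract \eqref{eq:alpha} multiplied by $\beta^4$. We get
$\alpha(\beta^2-\beta^4)\in\Gamma'_i$ for all $\alpha,\beta\in R$. As there is no residue field $\F_2$,
the elements $\beta^2-\beta^4$ together with $2$ generate the unit ideal. So $\Gamma'_i=R$.

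Therefore $y\in\Lambda'$ and $\Lambda\le\Lambda'$, that is, $\Pi\subseteq{}^g\Pi$.
\end{proof}

The following statement is proved in Sections \ref{sec:extract}--\ref{sec:general}.

\begin{theorem}\label{th:key}
Let $(R,\nu)$ be admissible, $E\le H\le\Sp(2n,R)$, and let $(\sigma,\Gamma)$ be the form net associated
with $H$. Then $E^H\le\Sp(\sigma,\Gamma)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}: sufficiency]
By Lemma \ref{lem:closure} and Theorem \ref{th:key}, the normal subgroup $E^H$ of $H$ lies between
$\Ep(\sigma,\Gamma)$ and $\Sp(\sigma,\Gamma)$. So every $g\in H$ satisfies condition (b) of Theorem
\ref{th:norm}, and \eqref{eq:sandwich} holds.

Let $(\sigma',\Gamma')$ be any exact major form net satisfying \eqref{eq:sandwich}. Then
$(\sigma',\Gamma')\le(\sigma,\Gamma)$ by Lemma \ref{lem:net}. Also
$\Ep(\sigma,\Gamma)\le E^H\le\Sp(\sigma',\Gamma')$, which by exactness gives the opposite inclusion.
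\end{proof}

\section{Extraction of transvections}\label{sec:extract}

From now on $(\sigma,\Gamma)$ is the form net associated with $H$. In this section $\ia$ is an ideal such
that $R/\ia$ is local, $\m$ is the maximal ideal containing $\ia$, and $\equiv$ means congruence modulo
$\ia$. Let $\overline H$ be the image of $H$ in $\Sp(2n,R/\ia)$, and let $(\ts,\tG)$ be the full preimage
in $R$ of the form net associated with $\overline H$. Clearly $\sigma_{ij}+\ia\le\ts_{ij}$ and
$\Gamma_i+\ia\le\tG_i$. Our aim is to prove equality.

\paragraph{Self-conjugate classes.}

\begin{lemma}\label{lem:three}
Let $i\sim-i$, $j\sim-j$, $i\ne\pm j$, and let $v\in V$ satisfy $\tau_v(R)\le H$. Then
\[
r\,v_j^3v_i\,(1+r\,v_i^2v_j^2)\in\sigma_{ij}\qquad\text{for all }r\in R.
\]
\end{lemma}
\begin{proof}
Put $f=e_{-j}$, $f'=e_{-i}$, $\lambda=\la v,f\ra=\pm v_j$, $\mu=\la v,f'\ra=\pm v_i$ and
$w=\mu f-\lambda f'$. The vector $w$ is orthogonal to $f$, $f'$ and $v$. By (E5),
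\begin{equation}\label{eq:three}
T(w,\xi f,\alpha)\in T\bigl(f,-\lambda(\xi+\mu\alpha)f'\bigr)\,\tau_f(R)\,\tau_{f'}(R).
\end{equation}
In particular $T(w,\mu f,-1)\in E$. Its conjugate by $\tau_v(r)$ is $Z=T(w,\mu f+tv,-1)\in H$, where
$t=r\lambda\mu$. By (E3),
\[
[\tau_f(1),Z]=T(w,-t\lambda f,-t^2\lambda^2)\in H.
\]
Now \eqref{eq:three} shows that $\lambda^2t(1+\lambda\mu t)\in\sigma_{-j,i}=\sigma_{ij}$.
\end{proof}

The next lemma is needed only for the residue field $\F_2$.

\begin{lemma}\label{lem:move}
Let $j\sim-j$, $f=e_{-j}$, $\tau_v(R)\le H$ and $\lambda=\la v,f\ra$. Let $y\in M_j$ have $y_{\pm j}=0$,
and put $u=\lambda(\lambda y-\la v,y\ra f)$. Then $\tau_{sv+u}(R)\le H$ for all $s\in R$.
\end{lemma}
\begin{proof}
By \eqref{eq:crit}, $T(e_{\pm j},y',\alpha)\in H$ for all $y'\in Ry$ and $\alpha\in R$. The element
$T(f,-\lambda y,2\la v,y\ra)$ sends $v$ to $v+u$, so $\tau_{v+u}(R)\le H$. The element
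$T(f,-\eps_jy')$ sends $e_j$ to $y'+e_j$, so $\tau_{y'+e_j}(R)\le H$. Applying (E4) twice we get
$\tau_{y'}(R)\le H$ and then $\tau_{y'+\xi f}(R)\le H$ for all $\xi$. In particular $\tau_u(R)\le H$.
Finally $u\perp v$, so by (E5)
\[
\tau_{sv+u}(\alpha)=\tau_v((s^2-s)\alpha)\,\tau_{v+u}(s\alpha)\,\tau_u((1-s)\alpha)\in H.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:self}
If $i$ and $j$ lie in distinct self-conjugate classes, then $\ts_{ij}=\sigma_{ij}+\ia$.
\end{lemma}
\begin{proof}
Let $\xi\in\ts_{ij}$ and choose $g\in H$ with $g\equiv T_{ij}(\xi)$.

1. Suppose the class of $j$ is large. Choose $h\sim j$ with $h\ne\pm j$, and put
$u=g_{-h,-h}e_j-g_{-h,j}e_{-h}\equiv e_j$. Then $\tau_u(1)\in E$ by (E5). The element
$c=\tau_{gu}(1)\in H$ fixes $e_h$, because $(gu)_{-h}=0$. So $T(e_h,ce_{-j})\in H$. Since
$ce_{-j}\equiv e_{-j}\pm(e_j+\xi e_i)$, the criterion \eqref{eq:crit} gives
$\xi\in\sigma_{i,-h}+\ia=\sigma_{ij}+\ia$.

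2. Suppose the class of $j$ is small. The vector $v=ge_j\equiv e_j+\xi e_i$ satisfies $\tau_v(R)\le H$.
By Lemma \ref{lem:three}, $\xi r(1+r\xi^2)\in\sigma_{ij}+\ia$ for all $r$. We can choose $r$ with
$r(1+r\xi^2)\notin\m$, which finishes the proof, unless $R/\m=\F_2$ and $\xi\notin\m$.

3. In this last case all classes are self-conjugate by (A3), and we must show $\sigma_{ij}\not\le\m$.
Modulo $\m$ the vector $v$ equals $e_j+e_i$. Applying $T_{-j,j}(-v_{-j})T_{-i,i}(-v_{-i})\in E$ to $v$, we
may assume $v_{-j},v_{-i}\in\m^2$. Lemma \ref{lem:three} with $r=1$ and with $r\in\m$ gives, in the
localization $R_\m$,
\begin{equation}\label{eq:loc}
v_l\in(\sigma_{lj})_\m\quad(l\ne i,\pm j),\qquad\m R_\m\le(\sigma_{ij})_\m=(\sigma_{-i,j})_\m.
\end{equation}

Let $\mathcal V$ be the set of pairs $(\alpha,z)\in R_\m\times V_\m$ with $z_{\pm j}=0$ such that
$e_j+\alpha e_{-j}+z=w/s$ for some $s\notin\m$ and some $w\in V$ with $\tau_w(R)\le H$. We claim that for
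$y\in(M_j)_\m$ with $y_{\pm j}=0$,
\begin{equation}\label{eq:step}
(\alpha,z)\in\mathcal V\ \Longrightarrow\ (\alpha-\eps_j\la z,y\ra,\ z+y)\in\mathcal V.
\end{equation}
Indeed, write $y=y_0/t$ and put $\lambda=\la w,e_{-j}\ra$, which equals $\eps_js$ in $R_\m$. Apply Lemma
\ref{lem:move} with $w$, $sy_0$, $\lambda^2t$ in place of $v$, $y$, $s$, and divide the resulting vector
by $\lambda^2ts$.

Start with the pair $(\alpha,z)$ given by $v/v_j$. By \eqref{eq:loc} we may take $y=e_i-z$ in
\eqref{eq:step}. As $\la z,e_i\ra=\pm z_{-i}$, we obtain a pair $(\alpha',e_i)\in\mathcal V$ with
$\alpha'\in\m^2R_\m$. For $a,b\in\m R_\m$, the three steps
\[
e_i\ \longrightarrow\ e_i+ae_{-i}\ \longrightarrow\ (1+b)e_i\ \longrightarrow\ e_i
\]
are allowed by \eqref{eq:loc}, and together they add $\eps_i\eps_jab$ to $\alpha'$. Hence
$(0,e_i)\in\mathcal V$. Clearing denominators, $\tau_{s(e_i+e_j)}(1)\in H$ for some $s\notin\m$. By (E5),
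$s^2\in\sigma_{i,-j}=\sigma_{ij}$.
\end{proof}

\paragraph{Non-self-conjugate classes.}
Let $C$ be a non-self-conjugate class and let $p,h,t\in C$ be distinct. Note that if a symplectic matrix
$b$ satisfies $be_h\equiv e_h$, then its row $-h$ is congruent to the row $-h$ of $e$.

\begin{lemma}\label{lem:zero}
Let $b\in H$ satisfy $b_{-h,p}\in\sigma_{-h,p}$, $be_p\equiv e_p$ and $be_h\equiv e_h$. Put $v=be_{-t}$.
Then $v_j\in\sigma_{j,-h}+\ia$ for $j\ne p,\pm h$, and $2v_p\in\sigma_{p,-h}+\ia$. If
$v\equiv e_{-t}+\alpha e_t$, then $\alpha\in\Gamma_h+\ia$.
\end{lemma}
\begin{proof}
Put
\[
u=b_{-h,-h}e_p-b_{-h,p}e_{-h}\equiv e_p,\qquad y=b_{-h,-h}e_{-t}-b_{-h,-t}e_{-h}\equiv e_{-t}.
\]
By (E5), $T(u,y)$ is the product of an element of $E$ and of
\[
T(e_{-h},-b_{-h,p}b_{-h,-h}e_{-t})\,\tau_{e_{-h}}(2b_{-h,p}b_{-h,-t}).
\]
Both factors lie in $H$ because $b_{-h,p}\in\sigma_{-h,p}$. So $c=T(bu,by)\in H$. Since
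$(bu)_{-h}=(by)_{-h}=0$, the element $c$ fixes $e_h$. Therefore $T(e_h,ce_{-p})\in H$. As
$c\equiv T(e_p,v)$, we have
\[
ce_{-p}\equiv e_{-p}+\eps_p(v+v_pe_p),
\]
and all the claims follow from \eqref{eq:crit}.
\end{proof}

\begin{lemma}\label{lem:anti}
For all $i,j\in C$ we have $\ts_{i,-j}=\sigma_{i,-j}+\ia$.
\end{lemma}
\begin{proof}
Neither ideal depends on the choice of $i,j\in C$. Let $\xi\in\ts_{i,-j}$.

Suppose that $g\in H$ fixes $e_p$ and $e_h$ modulo $\ia$, and let $l\in C\setminus\{p,h\}$. The signed
$2\times2$ minors of the submatrix of $g$ in rows $-p,-h$ and columns $-p,-h,-l$ form a vector
$y\in V_{\{-p,-h,-l\}}$ with
\[
y\equiv e_{-l},\qquad(gy)_{-p}=(gy)_{-h}=0.
\]
If $u\perp y$ and $T(u,y)\in E$, then $b=T(gu,gy)$ lies in $H$ and has $b_{-h,p}=0$. We now choose $g$, $l$
and $u$. By (A2) there are two cases.

1. Let $|C|\ge5$. Take $l,k\in C$ such that $p,h,t,l,k$ are distinct, $g\equiv T_{k,-l}(\xi)$ and
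$u=e_t$. Then $T(u,y)\in E$ and $b\equiv T(e_t,e_{-l}+\xi e_k)$. This matrix fixes $e_p$ and $e_h$, and it
sends $e_{-t}$ to $e_{-t}\pm(e_{-l}+\xi e_k)$. By Lemma \ref{lem:zero}, $\xi\in\sigma_{k,-h}+\ia$.

2. Let $2\in R^*$. Then $\ts_{t,-t}=\tG_t$, so we can take $g\equiv T_{t,-t}(\xi)$. Take $l=t$ and
$u=\la e_t,y\ra e_p-\la e_p,y\ra e_t$. Write $y=y'+y_{-h}e_{-h}$. The elements $T(u,y_{-h}e_{-h})$ and
\[
T(u,y')=[T(e_h,\eps_hy'),T(u,e_{-h})]
\]
lie in $E$, and hence so does $T(u,y)$. Now $b\equiv T(\eps_te_p,e_{-t}+\xi e_t)$. This matrix fixes $e_p$
and $e_h$, and it sends $e_{-t}$ to $e_{-t}+\xi e_p$. By Lemma \ref{lem:zero},
$2\xi\in\sigma_{p,-h}+\ia$.
\end{proof}

\begin{proposition}\label{prop:lift}
Assume the following condition.
\begin{enumerate}
\item[$(*)$] Let $C$ be a non-self-conjugate class, let $p,h,t\in C$ be distinct, and let $j=t$ or
$j\notin\pm C$. If the image of $T=T_{j,-t}(\xi)$ lies in $\overline H$, then there is $b\in H$ with
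$b\equiv T$ and $b_{-h,p}\in\sigma_{-h,p}$.
\end{enumerate}
Then the form net associated with $\overline H$ is the image of $(\sigma,\Gamma)$.
\end{proposition}
\begin{proof}
The matrix $T$ in $(*)$ fixes $e_p$ and $e_h$ and sends $e_{-t}$ to $e_{-t}+\xi e_j$. So Lemma
\ref{lem:zero} gives $\ts_{j,-t}=\sigma_{j,-t}+\ia$ for $j\notin\pm C$, and $\tG_t=\Gamma_t+\ia$. Up to the
symmetry $\sigma_{ij}=\sigma_{-j,-i}$, every other entry is equal to $R$ or is covered by Lemma
\ref{lem:self} or Lemma \ref{lem:anti}.
\end{proof}

\section{Over a field}\label{sec:field}

In this section $R=K$ is a field. For a class $D$, the space $M_D$ is a sum of some of the spaces $V_C$ and
is therefore $E$-invariant. A matrix $c$ lies in $A$ if and only if $cV_D\le M_D$ for every $D$.

\begin{lemma}\label{lem:parab}
Let $D$ be a large class. Suppose $c\in H$ fixes a nonzero vector $f\in V_{-D}$, and let $y\in V_D$ be
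orthogonal to $f$. Then $cy\in M_D+Kf$. If $D=-D$ or $2\ne0$, then $cy\in M_D$. If $D\ne-D$ and $2=0$,
then $q(cy)\in\Gamma_h$ for $h\in-D$.
\end{lemma}
\begin{proof}
Choose $h\in-D$ and $z\in E_D$ with $zf=e_h$. Then $T(e_h,zy)\in E$ by \eqref{eq:heis}. Conjugating by
$zcz^{-1}$ gives $T(e_h,v)\in H$, where $v=zcy$. By \eqref{eq:crit}, $v\in M_D+Ke_h$ and
$2v_h-q(v)\in\Gamma_h$. Since $q(v)\in\sigma_{h,-h}$, also $2v_h\in\sigma_{h,-h}$. The claims follow, as
$E_D$ preserves $q$ when $D\ne-D$ and $2=0$.
\end{proof}

\begin{lemma}\label{lem:large}
Let $c\in H$ have the form $T(u,w)$ or $\tau_u(\alpha)$. Then $cV_D\le M_D$ for every large class $D$.
\end{lemma}
\begin{proof}
Put $x=c-e$ and $F=V_{-D}\cap\ker x$. Then $\dim F\ge|D|-2$.

1. Suppose $\dim F\ge2$, and $D=-D$ or $2\ne0$. For independent $f,f'\in F$, the hyperplanes
$V_D\cap f^\perp$ and $V_D\cap f'^\perp$ span $V_D$. Apply Lemma \ref{lem:parab} to both.

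2. Suppose $D\ne-D$ and $2=0$. Then $|D|\ge5$ by (A2). So every $y\in V_D$ is orthogonal to two independent
vectors $f,f'\in F$. Since $M_D$ either contains $V_{-D}$ or meets it trivially,
$cy\in(M_D+Kf)\cap(M_D+Kf')=M_D$.

3. In the remaining case $2\ne0$, $|D|=3$ and $F=Kf$. Then $c=T(u,w)$, the vectors $u_D,w_D$ are
independent, and they span $P=V_D\cap f^\perp$. By Lemma \ref{lem:parab}, $xP\le M_D$. If $xP=xV_D$ we are
done. Otherwise either $xP=0$, or $\dim xV_D=2$.

Suppose $\dim xV_D=2$. Then $u_{-D},w_{-D}$ are independent and $xP\ne0$. A nonzero vector of $xP$ is a
combination of $u$ and $w$, so it has a nonzero component in $V_{-D}$. Hence $V_{-D}\le M_D$. The situation
is symmetric in $D$ and $-D$, so also $V_D\le M_{-D}$. As $2\ne0$, this means that $\Ep(\nu',K)\le H$, where
$\nu'$ is obtained from $\nu$ by merging $D$ and $-D$. The pair $(K,\nu')$ is admissible, and the form net
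associated with $H$ is unchanged. Case 1, applied to the class $D\cup-D$, gives the claim.

Suppose $xP=0$, and let $y\in V_D\setminus P$. As $u_D,w_D,y$ is a basis of $V_D$, there is
$\varphi\in V_{-D}$ with $\la y,\varphi\ra=0$ and $\la u,\varphi\ra=\la w,\varphi\ra=1$. Then
$T(y,\varphi)\in E$, so $c'=T(cy,c\varphi)\in H$. Choose a nonzero $f'\in V_{-D}$ orthogonal to $cy$ and
$c\varphi$. It is fixed by $c'$. Since $c\varphi=\varphi+u+w$, the vector $y'=u_D+w_D$ is the component of
$c\varphi$ in $V_D$ and is therefore orthogonal to $f'$. By Lemma \ref{lem:parab}, $c'y'\in M_D$. But
$y'\in P$, so $cy'=y'$ and
\[
c'y'=y'+cy\,\la\varphi,y'\ra+c\varphi\,\la y,y'\ra=y'-2cy.
\]
Hence $cy\in M_D$. Such vectors $y$ span $V_D$.
\end{proof}

\begin{proposition}\label{prop:field}
Theorem \ref{th:key} holds over a field.
\end{proposition}
\begin{proof}
Let $c=e+x$ be a conjugate, by an element of $H$, of an elementary transvection from $E$. Then $e+tx\in H$
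for all $t\in K$. If all classes are self-conjugate, such elements of the form $\tau_v(\alpha)$ already
generate $E^H$, and in that case we consider only those. We show that $c\in\Sp(\sigma,\Gamma)$.

By Lemma \ref{lem:large} applied to $c$ and $c^{-1}=c^*$, we have $c_{ij}\in\sigma_{ij}$ if $i$ or $j$ lies
in a large class. Let $i$ and $j$ lie in distinct small classes and let $c_{ij}\ne0$. We must show
$\sigma_{ij}=K$.

If $K\ne\F_2$, choose $t\ne0$ with $1+tx_{jj}\ne0$, and put $v=(e+tx)e_j$. Then $\tau_v(K)\le H$ and
$v_iv_j\ne0$. Lemma \ref{lem:three} with $r\ne0,-(v_iv_j)^{-2}$ gives $\sigma_{ij}=K$.

If $K=\F_2$, then by (A3) all classes are self-conjugate and only those of $i$ and $j$ are small. So
$c=\tau_v(1)$ with $v_i=v_{-j}=1$. Suppose $v_l\ne0$ for some $l$ in a large class. Then $v=xe_{-l}\in M_l$,
so $\sigma_{il}=\sigma_{-j,l}=K$, and $\sigma_{ij}\ge\sigma_{il}\sigma_{-l,j}=K$. If there is no such $l$, then
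$v$ lies in the $E$-orbit of $e_i+e_{-j}$, and $T(e_i,e_{-j})\in H$ by (E5).

Thus $c\in A$. It remains to check that $q(ce_j)\in\Gamma_{-j}$. If $j\sim-j$ or $2\ne0$, then
$\Gamma_{-j}=\sigma_{-j,j}$ and there is nothing to prove. Otherwise the class $D$ of $j$ has at least $5$
elements. So $c$ fixes a nonzero vector of $V_{-D}$ orthogonal to $e_j$, and Lemma \ref{lem:parab} applies.
\end{proof}

\section{Over a finite local ring}\label{sec:finite}

In this section $R$ is a local ring and $\ia$ is an ideal with $\ia^2=0$.

\begin{lemma}\label{lem:linear}
Let $g=e+y\in\Sp(2n,R)$, where the entries of $y$ lie in $\ia$. If ${}^gE\le H$, then
$g\in\Sp(\sigma,\Gamma)$.
\end{lemma}
\begin{proof}
We have $y^*=-y$, that is, $y=\sum Y_{ij}e_i\otimes e_j$ with $Y_{ij}=Y_{ji}=\pm y_{i,-j}$. Since
$q(ge_{-i})=y_{i,-i}$, we must show that $Y_{ij}\in\sigma_{i,-j}$ and $Y_{ii}\in\Gamma_i$.

Let $L$ be the additive group of all matrices $y'$ over $\ia$ with $e+y'\in H$. It is a module over
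$\mathbb Z[E]$, where $z(u\otimes v)=zu\otimes zv$. Let $\Delta_C$ be the augmentation ideal of
$\mathbb Z[E_C]$. As $[g,z]=e+y-{}^zy$, the hypothesis gives $\Delta_Cy\le L$ for all $C$. This property is
preserved if we subtract an element of $L$ from $y$.

1. Let $i\in C$ and $j\in D$, where $D\ne\pm C$. By Lemma \ref{lem:units} there are $a\in\Delta_C$ and
$b\in\Delta_D$ that act on $V$ as $e_{ii}$ and $e_{jj}$. The product $ab$ kills $e_k\otimes e_l$ unless one
index lies in $\pm C$ and the other in $\pm D$. Hence $ab\,y=Y_{ij}\,e_i\cdot e_j\in L$, and
$Y_{ij}\in\sigma_{i,-j}$. Subtracting, we may assume that all such coefficients vanish.

2. It remains to treat $i,j\in C$ for a non-self-conjugate class $C$. Let $y^+$, $y^0$, $y^-$ be the parts of
$y$ in $V_C\otimes V_C$, $V_C\cdot V_{-C}$, $V_{-C}\otimes V_{-C}$. The rest of $y$ is killed by $\Delta_C$.
The matrix $e+y^0$ normalizes $E_C\cong\SL(V_C)$, so $\Delta_Cy^0\le L$. Hence $\Delta_C\hat y\le L$ for
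$\hat y=y^++y^-$.

Below $a,b,c,d,f$ are distinct indices in $C$, and $\partial_{ab}=T_{ab}(1)-1\in\Delta_C$. The matrix
$T_{ab}(1)$ sends $e_b$ to $e_b+e_a$, sends $e_{-a}$ to $e_{-a}\pm e_{-b}$, and fixes the other basis vectors.

Suppose $2\in R^*$. Then
$\partial_{ab}^2\hat y=2Y_{bb}\,e_a\otimes e_a+2Y_{-a,-a}\,e_{-b}\otimes e_{-b}$, and so
\[
\partial_{ca}\partial_{ab}^2\hat y=2Y_{bb}(e_c\cdot e_a+e_c\otimes e_c)\in L.
\]
By \eqref{eq:crit}, $Y_{bb}\in\sigma_{a,-c}=\Gamma_b$. The same argument for $T_{ba}(1)\hat y$ gives
$Y_{bb}+2Y_{ab}+Y_{aa}\in\sigma_{a,-c}$, whence $Y_{ab}\in\sigma_{a,-b}$.

Suppose $|C|\ge5$. Then
$\partial_{ab}\partial_{cd}\hat y=Y_{bd}\,e_a\cdot e_c\pm Y_{-a,-c}\,e_{-b}\cdot e_{-d}$, and so
\[
\partial_{fa}\partial_{ab}\partial_{cd}\hat y=Y_{bd}\,e_f\cdot e_c\in L.
\]
Hence $Y_{bd}\in\sigma_{b,-d}$, and likewise for the class $-C$. After subtracting these terms, $\hat y$ is a
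combination of the tensors $e_k\otimes e_k$. Then
\[
\partial_{ca}\partial_{ab}\hat y=Y_{bb}\bigl(e_c\cdot(e_a+e_b)+e_c\otimes e_c\bigr)\in L,
\]
and \eqref{eq:crit} gives $Y_{bb}\in\Gamma_c=\Gamma_b$.
\end{proof}

\begin{lemma}\label{lem:star}
The ideal $\ia$ satisfies condition $(*)$ of Proposition \ref{prop:lift}.
\end{lemma}
\begin{proof}
Take any $b\in H$ congruent to $T=T_{j,-t}(\xi)$ modulo $\ia$, and write $b=(e+y)T$. The bilinear form
$\beta(v,w)=\la yv,w\ra$ is symmetric. Since $Te_p=e_p$, we have $b_{-h,p}=\pm\beta(e_p,e_h)$.

For $l\in C\setminus\{p,t\}$ the transvection $z=T_{pl}(1)$ commutes with $T$. So
$[b,z^{-1}]=e+y-z^{-1}yz$ lies in $H$, and by Lemma \ref{lem:linear} it lies in $A$. In other words,
\[
\beta(zv,zw)-\beta(v,w)\in\sigma_{-h,p}\qquad\text{for all }v,w\in V_C.
\]
If $|C|\ge4$, take $l\ne h$ and $(v,w)=(e_l,e_h)$ to get $\beta(e_p,e_h)\in\sigma_{-h,p}$. If $|C|=3$, take
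$l=h$. The pairs $(e_h,e_p)$ and $(e_h,e_h)$ show that $\beta(e_p,e_p)$ and $2\beta(e_p,e_h)$ lie in
$\sigma_{-h,p}$, and $2\in R^*$ by (A2).
\end{proof}

\begin{lemma}\label{lem:gauss}
For any form net $(\sigma,\Gamma)$ over a local ring, every $g\in\Sp(\sigma,\Gamma)$ is a product $xd$, where
$x\in\Ep(\sigma,\Gamma)$ and $d\in\Sp(\sigma,\Gamma)$ is monomial.
\end{lemma}
\begin{proof}
We multiply $g$ on the left by generators of $\Ep(\sigma,\Gamma)$. Since $\sum_ig'_{1i}g_{i1}=1$, there is $i$
such that $g_{i1}$ and $g'_{1i}$ are units. Then $\sigma_{i1}=\sigma_{1i}=R$, so $M_{\pm1}=M_{\pm i}$ and
$\Gamma_{\pm1}=\Gamma_{\pm i}$. The transvections $T_{ji}(-g_{j1}g_{i1}^{-1})$ with $j\ne\pm i$ clear the first
column outside the rows $\pm i$. After that $g_{i1}g_{-i,1}=q(ge_1)\in\Gamma_{-i}$. Hence
$g_{-i,1}g_{i1}^{-1}\in\Gamma_{-i}$, and a long transvection clears the entry $g_{-i,1}$.

Now $ge_1=g_{i1}e_i$, so $g_{-i,-1}$ is a unit. We clear column $-1$ in the same way by transvections
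$T_{j,-i}$, which fix $e_i$. The other columns are now orthogonal to $e_{\pm i}$. We continue with them, using
transvections that fix $e_{\pm i}$.
\end{proof}

\begin{proposition}\label{prop:finite}
Theorem \ref{th:key} holds over a finite local ring.
\end{proposition}
\begin{proof}
We use induction on $|R|$. By Proposition \ref{prop:field} we may assume that $R$ has a nonzero ideal $\ia$
with $\ia^2=0$. By Lemma \ref{lem:star} and Proposition \ref{prop:lift}, the form net associated with
$\overline H$ is the image $(\overline\sigma,\overline\Gamma)$ of $(\sigma,\Gamma)$.

Let $g\in E^H$. By induction its image lies in $\Sp(\overline\sigma,\overline\Gamma)$. Decompose this image by
Lemma \ref{lem:gauss} and lift both factors. We get
\[
g=x(e+y)d,
\]
where $x\in\Ep(\sigma,\Gamma)$, the entries of $y$ lie in $\ia$, and $d$ is a symplectic monomial matrix. If
$d_{ij}\ne0$, then $\sigma_{ij}+\ia=R$, and so $\sigma_{ij}=R$. Also $q(de_j)=0$ for all $j$. Thus
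$d\in\Sp(\sigma,\Gamma)$.

Being monomial, $d$ permutes the elementary transvections of $\Sp(\sigma,\Gamma)$. Therefore
$d^{-1}Ed\le\Ep(\sigma,\Gamma)\le H$. Since $(e+y)d\in H$, it follows that ${}^{e+y}E\le H$. By Lemma
\ref{lem:linear}, $e+y\in\Sp(\sigma,\Gamma)$, and hence $g\in\Sp(\sigma,\Gamma)$.
\end{proof}

\section{Reduction to finite rings}\label{sec:general}

Let $\mathcal A$ be the set of ideals $\ia$ of $R$ such that $R/\ia$ is a finite local ring.

\begin{lemma}\label{lem:krull}
Let $R$ be a finitely generated ring and $B$ an additive subgroup of $R$ with $\xi^2B\le B$ for all $\xi\in R$.
Then $B=\bigcap_{\ia\in\mathcal A}(B+\ia)$.
\end{lemma}
\begin{proof}
Let $R_0$ be the subring generated by the squares of a finite set of generators of $R$. Then $R$ is a finitely
generated $R_0$-module and $B$ is a submodule. Let $\alpha\notin B$. By Krull's intersection theorem, applied
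to $R/B$, we have $\alpha\notin B+\mathfrak n^mR$ for some maximal ideal $\mathfrak n$ of $R_0$ and some $m$. The
field $R_0/\mathfrak n$ is finite, so $R/\mathfrak n^mR$ is a finite product of finite local rings. Idempotents
are squares, so the image of $B$ is the product of its projections to the factors. In one of the factors,
therefore, the image of $\alpha$ is outside the image of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
First let $R$ be finitely generated, and let $b\in E^H$. For $\ia\in\mathcal A$, Proposition \ref{prop:finite}
applied over $R/\ia$ gives, in the notation of Section \ref{sec:extract},
\begin{equation}\label{eq:mod}
b_{ij}\in\ts_{ij},\qquad S_{i,-i}(b)\in\tG_i\qquad\text{for all }i,j.
\end{equation}
Let $p$ and $h$ lie in the same non-self-conjugate class. By Lemma \ref{lem:anti},
$b_{-h,p}\in\sigma_{-h,p}+\ia$ for every $\ia\in\mathcal A$. By Lemma \ref{lem:krull},
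$b_{-h,p}\in\sigma_{-h,p}$. This holds for all $b\in E^H$.

By Lemma \ref{lem:closure} over $R/\ia$, every elementary transvection of $\overline H$ has a preimage in $E^H$.
So every $\ia\in\mathcal A$ satisfies condition $(*)$. By Proposition \ref{prop:lift}, \eqref{eq:mod} now reads
$b_{ij}\in\sigma_{ij}+\ia$ and $S_{i,-i}(b)\in\Gamma_i+\ia$. A second application of Lemma \ref{lem:krull} gives
$b\in\Sp(\sigma,\Gamma)$.

Now let $R$ be arbitrary. Take $g\in H$ and an elementary transvection $z\in E$. Choose a finitely generated
subring $R'$ that contains the entries of $g$ and $z$. If $2\in R^*$, include $1/2$ in $R'$. If $R$ has no
residue field $\F_2$, include all $r_k$ and $s_k$ from some equation $1=\sum_kr_k(s_k^2-s_k)$. Then $(R',\nu)$
is admissible. The form net $(\sigma',\Gamma')$ associated with $H\cap\Sp(2n,R')$ is contained in
$(\sigma,\Gamma)$. By the first part, ${}^gz\in\Sp(\sigma',\Gamma')\le\Sp(\sigma,\Gamma)$.
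\end{proof}

\section{Counterexamples}\label{sec:counter}

We now prove that the classification fails for every non-admissible pair. Most of the examples come from
well-known embeddings of groups over a residue field. For an equivalence relation $\mu$, call a matrix $a$
\emph{$\mu$-diagonal} if $a_{ij}=0$ whenever $i$ and $j$ are not $\mu$-equivalent.

\begin{lemma}\label{lem:counter}
Let $K=R/\m$ be a residue field, $I_0=-I_0$ a union of classes of $\nu$, and $\mu$ a unitary equivalence
relation on $I_0$ that contains $\nu_0=\nu|_{I_0}$. Let $H_0$ be a subgroup of $\Sp(|I_0|,K)$ containing
$\Ep(\nu_0,K)$. Suppose that all elementary transvections in $H_0$ are $\mu$-diagonal, but ${}^gz$ is not
$\mu$-diagonal for some $g\in H_0$ and $z\in\Ep(\nu_0,K)$. Then some overgroup $H$ of $\Ep(\nu,R)$ satisfies
\eqref{eq:sandwich} for no exact major form net.
\end{lemma}
\begin{proof}
Extend $\mu$ to $I$ by letting it agree with $\nu$ outside $I_0$. Let $H$ be the preimage in $\Sp(2n,R)$ of
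$H_0\times\Ep(\nu|_{I\setminus I_0},K)$. Let $(\sigma,\Gamma)$ be an exact major form net with
$\Ep(\sigma,\Gamma)\le H$. By the hypothesis and \eqref{eq:exact}, $\sigma_{ij}\le\m$ whenever $i$ and $j$ are not
$\mu$-equivalent. The group $\Sp(2n,K)$ is generated by elementary transvections, so $g$ lifts to $H$. Also $z$
lifts to $\Ep(\nu,R)\le\Sp(\sigma,\Gamma)$. The corresponding lift of ${}^gz$ is not in $\Sp(\sigma,\Gamma)$.
\end{proof}

The hypotheses of this lemma are invariant under signed permutations of the basis, so we may renumber the
indices when applying it.

\begin{proof}[Proof of Theorem \ref{th:main}: necessity]
Put $E=\Ep(\nu,R)$. Cases 1 and 2 below cover the failure of (A1), cases 3 and 4 that of (A2), and case 5 that
of (A3).

1. \emph{There is a class $\{i\}$.} The group $G_0=\SL(2,R)$ acting on $V_{\{\pm i\}}$ centralizes $E$.

If $t^2=1$ for all $t\in R^*$, then $G_0$ centralizes $\Sp([\nu]_R)$. So $H=G_0E$ satisfies \eqref{eq:sandwich}
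both for $[\nu]_R$ and for $[\nu']_R$, where $\nu'$ merges $\{i\}$ and $\{-i\}$. Uniqueness fails.

Otherwise take a unit $t$ with $t^2\ne1$. Let $H$ be generated by $E$ and the element
$g=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)\in G_0$ of order $3$. No nontrivial elementary
transvection of $H$ involves the indices $\pm i$. So an exact form net with $\Ep(\sigma,\Gamma)\le H$ has
$\sigma_{i,-i}=\sigma_{-i,i}=0$. The element $\diag(t,t^{-1})\in G_0$ lies in $\Sp(\sigma,\Gamma)$, but its
conjugate by $g$ has the off-diagonal entry $t^{-1}-t\ne0$. Existence fails.

2. \emph{There is a non-self-conjugate class $C=\{1,2\}$.} Take any residue field $K$, $I_0=C\cup-C$ and
$\mu=\nu_0$. Let $\theta$ be the linear involution with $\theta e_1=e_{-2}$ and $\theta e_2=-e_{-1}$, and let $H_0$
be its centralizer in $\Sp(4,K)$. It contains $\Ep(\nu_0,K)$ and $g=T_{-2,2}(1)T_{1,-1}(-1)$. If an elementary
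transvection $T$ is not $\mu$-diagonal, the image of $T-e$ is a nonzero subspace of $V_C$ or $V_{-C}$. Such a
subspace is not $\theta$-invariant, so $T\notin H_0$. Finally
${}^gT(e_2,e_{-1})=T(e_2+e_{-2},e_{-1}-e_1)$ is not $\mu$-diagonal. Lemma \ref{lem:counter} applies.

3. \emph{There is a non-self-conjugate class $C=\{1,2,3,4\}$, and $2\notin R^*$.} Take a residue field $K$ of
characteristic $2$, $I_0=C\cup-C$ and $\mu=\nu_0$. Let $\Omega\le\Sp(8,K)$ be generated by the short elementary
transvections. It preserves $q$, and all its elements have Dickson invariant $0$. It is the Chevalley group of
type $D_4$ with root elements $x_{\omega_i+\omega_j}(\xi)=T(e_i,\xi e_j)$, where $\omega_{-i}=-\omega_i$. In
characteristic $2$ the universal group of type $D_4$ has trivial centre, so $\Omega$ is universal. Hence every
automorphism $\rho$ of the root system induces an automorphism $x_\alpha(\xi)\mapsto x_{\rho\alpha}(\xi)$ of
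$\Omega$; see \cite[\S\S3, 6, 10]{St}. There are no signs, since $2=0$.

Let $\rho$ be the reflection in $\omega_1+\omega_2+\omega_3+\omega_4$, and let $B\le\Omega$ be the group of fixed
points, which is of type $B_3$. The roots fixed by $\rho$ are exactly the $\omega_i-\omega_j$ with $i,j\in C$. So
$B$ contains $\Ep(\nu_0,K)$ and no other short elementary transvections. Nontrivial long ones do not preserve $q$.
Since $\rho$ interchanges the orthogonal roots $\omega_1+\omega_2$ and $-\omega_3-\omega_4$, the group $B$ contains
$g=T(e_1,e_2)T(e_{-3},e_{-4})$. The conjugate ${}^gT(e_3,e_{-1})=T(e_3+e_{-4},e_{-1}+e_2)$ is not $\mu$-diagonal.
Apply Lemma \ref{lem:counter} with $H_0=B$.

4. \emph{There is a non-self-conjugate class $C=\{1,2,3\}$, and $2\notin R^*$.} Take $K$ of characteristic $2$,
$I_0=C\cup-C$ and $\mu=\nu_0$. Let $\Omega$, $B$ and $g$ be as in case 3, acting on an auxiliary space $K^8$, and put
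$v_0=e_4+e_{-4}$. The stabilizer of $v_0$ in $\Omega$ acts on $v_0^\perp/Kv_0=K^6$.

This action is faithful. Indeed, $q(x+\lambda v_0)=q(x)+\lambda^2$ for $x\perp v_0$, so an element of the kernel is
the identity on $v_0^\perp$. It is then $e$ or the reflection $\tau_{v_0}(1)$, and the latter has Dickson
invariant $1$.

Let $H_0\le\Sp(6,K)$ be the image of the stabilizer of $v_0$ in $B$; it is of type $G_2$. It contains
$\Ep(\nu_0,K)$. By faithfulness and case 3, it contains no other short elementary transvections. By Lemma
\ref{lem:net}, which does not use (A2), it then contains no nontrivial long ones. The element
\[
g\,T(e_{-3},e_4)=T(e_1,e_2)\,T(e_{-3},v_0,1)
\]
lies in $B$ and fixes $v_0$. Its image conjugates $T(e_3,e_{-1})$ to $T(e_3+e_{-3},e_{-1}+e_2)$, which is not
$\mu$-diagonal. Lemma \ref{lem:counter} applies.

5. \emph{Condition \textup{(A3)} fails.} Take $K=\F_2$. There is a small class $\{\pm1\}$, and one of the
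following holds.
\begin{enumerate}[(i)]
\item There is a non-self-conjugate class $C$. Let $I_0=\{\pm1\}\cup C\cup-C$, let $\mu$ have the two classes
$\{\pm1\}$ and $C\cup-C$, and put $w=e_1+e_p$ for some $p\in C$.
\item There are two more small classes $\{\pm2\}$ and $\{\pm3\}$. Let $I_0=\{\pm1,\pm2,\pm3\}$, $\mu=\nu_0$ and
$w=e_1+e_2+e_3$.
\end{enumerate}
Let $H_0$ be the orthogonal group of $Q(x)=q(x)+\sum x_j^2$, where $j$ runs over the indices in the small classes
contained in $I_0$. The transvection $\tau_u(1)$ with $u\ne0$ preserves $Q$ if and only if $Q(u)=1$. A short
transvection $T(e_i,e_j)$ preserves $Q$ if and only if $Q(e_i)=Q(e_j)=0$. So $H_0$ contains $\Ep(\nu_0,K)$ and
$g=\tau_w(1)$, and all its elementary transvections are $\mu$-diagonal. The conjugate
${}^g\tau_{e_{-1}}(1)=\tau_{e_{-1}+w}(1)$ is not $\mu$-diagonal. Lemma \ref{lem:counter} applies once more.
\end{proof}

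\begin{thebibliography}{99}
\bibitem{Bak} A.~Bak, \emph{$K$-theory of forms}, Ann. of Math. Studies 98, Princeton Univ. Press, 1981.

\bibitem{BV} Z.~I.~Borevich, N.~A.~Vavilov, The distribution of subgroups in the general linear group over a
commutative ring, \emph{Trudy Mat. Inst. Steklov.} 165 (1984), 24--42.

\bibitem{Dyb} E.~V.~Dybkova, Form nets and the lattice of overdiagonal subgroups of the symplectic group over a
field of characteristic 2, \emph{Algebra i Analiz} 10 (1998), no.~4.

\bibitem{Gv1} P.~Gvozdevsky, Overgroups of subsystem subgroups in exceptional groups: $2A_1$-proof,
arXiv:1910.08011.

\bibitem{Gv2} P.~Gvozdevsky, Overgroups of subsystem subgroups in exceptional groups: nonideal levels,
\emph{St. Petersburg Math. J.} 33 (2022), 897--925.

\bibitem{ShU} A.~V.~Shchegolev, Overgroups of elementary block-diagonal subgroups in hyperbolic unitary groups
over quasi-finite rings: main results, \emph{Zap. Nauchn. Sem. POMI} 443 (2016), 222--233.

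\bibitem{Sh} A.~V.~Shchegolev, Overgroups of elementary block-diagonal subgroups in the classical symplectic group
over an arbitrary commutative ring, \emph{St. Petersburg Math. J.} 30 (2019), 1007--1041; arXiv:1709.07038.

\bibitem{St} R.~Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.

\bibitem{Sus} A.~A.~Suslin, On a theorem of Cohn, \emph{Zap. Nauchn. Sem. LOMI} 64 (1976), 127--130.

\bibitem{Vav} N.~A.~Vavilov, On subgroups of symplectic group containing a subsystem subgroup,
\emph{Zap. Nauchn. Sem. POMI} 349 (2007), 5--29.

\bibitem{Vor} E.~Voronetsky, Groups normalized by the odd unitary group, \emph{Algebra i Analiz} 31 (2019), no.~6.
\end{thebibliography}

\end{document}
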